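\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ml}{\mathcal L}
\newcommand{\md}{\mathcal D}
\newcommand{\ms}{\mathcal S}
\newcommand{\mb}{\mathcal B}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\rd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Exponential blowup in a chemotaxis model]{Exponential rate of infinite-time blowup in a chemotaxis model with split population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
\[
\partial_t u=\mathrm{div}(\nabla u-u\nabla w)+\theta v-u,\qquad
\partial_t v=u-\theta v,\qquad
\partial_t w=D\Delta w-\alpha w+v
\]
with no-flux boundary conditions in a smooth bounded planar domain. Lauren\c{c}ot and Stinner found unbounded solutions when the mass $M$ of $u+v$ exceeds $M_c=4\pi(1+\theta)D$ and is not a multiple of $M_c$. We prove that, for these masses, every solution is either bounded or grows exponentially in time, with upper and lower rates that do not depend on the initial data. No symmetry is assumed. We also show that infinite-time blowup occurs for every $M>M_c$. In a disc, every unbounded radial solution with $M>2M_c$ concentrates its entire mass at the centre, exponentially fast. The main tool is a mass quantization result for states on which the dissipation of the Liapunov functional is small.
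\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a population which is split into a moving part, with density $u$, and a static part, with density $v$. Individuals switch between the two at constant rates. The static ones release a chemical with concentration $w$, and the moving ones diffuse and drift up its gradient. In the form studied by Lauren\c{c}ot and Stinner \cite{LS}, the model is
\begin{subequations}\label{sys}
\begin{align}
\partial_t u&=\mathrm{div}(\nabla u-u\nabla w)+\theta v-u&&\text{in }(0,\infty)\times\Omega,\label{eu}\\
\partial_t v&=u-\theta v&&\text{in }(0,\infty)\times\Omega,\label{ev}\\
\partial_t w&=D\Delta w-\alpha w+v&&\text{in }(0,\infty)\times\Omega,\label{ew}\\
\nabla u\cdot\mathbf n&=\nabla w\cdot\mathbf n=0&&\text{on }(0,\infty)\times\partial\Omega,
\end{align}
\end{subequations}
where $\Omega\subset\RR^2$ is a smooth bounded domain and $D,\alpha,\theta>0$. We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$ and $W^2_{p,\mb}(\Omega)$ for the space of functions in $W^2_p(\Omega)$ with vanishing normal derivative. By \cite[Theorem~1.1]{LS}, nonnegative initial data $(u_0,v_0,w_0)\in W^1_3(\Omega;\RR^3)$ give rise to a unique global nonnegative solution, with $v\in C^1([0,\infty);W^1_3(\Omega))$ and
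\[
u,w\in C([0,\infty);W^1_3(\Omega))\cap C((0,\infty);W^2_{3,\mb}(\Omega))\cap C^1((0,\infty);L_3(\Omega)).
\]
Its mass $M=\|u+v\|_1$ is conserved, and we always assume $M>0$. A solution is \emph{bounded} if it belongs to $L_\infty((0,\infty)\times\Omega;\RR^3)$. It is \emph{radial} if $\Omega=B_R(0)$ and the data are radially symmetric.

The main result of \cite{LS} is a threshold at
\[
M_c:=4\pi(1+\theta)D.
\]
All solutions are bounded if $M<M_c$, and unbounded ones exist if $M\in(M_c,\infty)\setminus M_c\NN$, where $\NN=\{1,2,\dots\}$. For radial solutions the threshold is $2M_c$. Unboundedness is obtained by contradiction, following Horstmann and Wang \cite{HW}. That argument gives $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$, but no information on how the solution grows.

More is known for related models in which the term $\theta v-u$ is absent from \eqref{eu}. When \eqref{ew} is replaced by an elliptic equation of J\"ager--Luckhaus type, radial solutions obey a comparison principle. Tao and Winkler \cite{TW} used it to construct solutions that grow at least exponentially, and Mao and Li \cite{ML} to construct solutions whose entire mass collapses to a point, for masses of at least $32\pi$. For the same model, J.~Li and Y.~Li \cite{LL} recently obtained unbounded solutions for every supercritical mass, on closed surfaces and in planar domains. When \eqref{ew} is kept, the threshold is due to Lauren\c{c}ot \cite{La}. For that model Soga \cite{So} proved that unbounded radial solutions develop a Dirac mass along a sequence of times. He showed that it carries the entire mass if the Liapunov functional stays bounded below, and left open whether the functional can do so. As far as we know, the growth of arbitrary unbounded solutions has not been determined for any of these models.

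Our statements involve the Liapunov functional found in \cite{LS}. With $L(s):=s\ln s-s+1\ge0$, it reads
\begin{equation}\label{defL}
\begin{split}
\ml(u,v,w):={}&\int_\Omega\Big(L(u)+\frac{L(\theta v)}{\theta}-(u+v)w\Big)\dx\\
&+\frac{1+\theta}{2}\big(D\|\nabla w\|_2^2+\alpha\|w\|_2^2\big)+\frac12\|D\Delta w-\alpha w+v\|_2^2 .
\end{split}
\end{equation}
Along a solution we denote it by $\ml(t)$. The set $\ms_M$ of stationary solutions of mass $M$ consists of the triples $(\theta v,v,w)$ with $w\in W^2_{2,\mb}(\Omega)$ and
\begin{equation}\label{stat}
-D\Delta w+\alpha w=v=\lambda e^w\ \text{ for some }\lambda>0,\qquad(1+\theta)\|v\|_1=M .
\end{equation}
It contains a constant triple, and we set $\mu_M:=\inf_{\ms_M}\ml$.

The first result removes the exceptional masses and gives a full limit in time.

\begin{theorem}\label{T1}
For every $M>0$, the number $\mu_M$ is finite. If a solution of mass $M$ satisfies $\ml(t_1)<\mu_M$ for some $t_1>0$, then
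\[
\lim_{t\to\infty}\int_\Omega u(t)\ln u(t)\dx=\lim_{t\to\infty}\|u(t)\|_\infty=\infty .
\]
Such solutions exist for every $M>M_c$. If $\Omega=B_R(0)$ and $M>2M_c$, they can be chosen radial.
\end{theorem}

The second and main result says that there is nothing between boundedness and exponential growth.

\begin{theorem}\label{T2}
Let $M\in(0,\infty)\setminus M_c\NN$. There are $0<\kappa_1<\kappa_2$, depending only on $\Omega$, $D$, $\alpha$, $\theta$, and $M$, such that every solution of mass $M$ has exactly one of the following properties.
\begin{enumerate}
\item[(a)] It is bounded, and $\ml(t)\ge\mu_M$ for all $t>0$.
\item[(b)] For all sufficiently large $t$,
\[
e^{\kappa_1t}\le\|u(t)\|_\infty\le e^{\kappa_2t},\qquad e^{\kappa_1t}\le\|v(t)\|_\infty\le e^{\kappa_2t},
\]
and each of $\|w(t)\|_\infty$, $\int_\Omega u(t)\ln u(t)\dx$, and $-\ml(t)$ lies in $[\kappa_1t,\kappa_2t]$.
\end{enumerate}
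For radial solutions the same holds for every $M\neq2M_c$.
\end{theorem}

In the radial case we also identify the limit.

\begin{theorem}\label{T3}
Let $\Omega=B_R(0)$ and $M>2M_c$. There is $\kappa_3>0$ such that every unbounded radial solution of mass $M$ satisfies
\[
\int_\Omega|x|\,(u+v)(t,x)\dx\le e^{-\kappa_3t}
\]
for all sufficiently large $t$. Moreover, as $t\to\infty$, in the sense of measures on $\bar\Omega$,
\[
u(t)\rightharpoonup\frac{\theta M}{1+\theta}\,\delta_0,\qquad v(t)\rightharpoonup\frac{M}{1+\theta}\,\delta_0 .
\]
\end{theorem}

Thus, for \eqref{sys}, the Liapunov functional tends to $-\infty$ along all these solutions, and the weight of the Dirac mass is not quantized. We do not decide whether all solutions are bounded at the threshold mass itself. For $M\in M_c\NN$, we obtain a lower rate only in the radial case with $M>2M_c$.

The proof of Theorem~\ref{T2} rests on a positive lower bound for the dissipation of $\ml$ at low energy. Lower bounds for the dissipation also underlie Winkler's proof of finite-time blowup for the Keller--Segel system \cite{Wi13}. Ours comes from a quantization result of the kind proved by Brezis and Merle \cite{BM} and by Li and Shafrir \cite{LiS} for the Liouville equation. Palais--Smale sequences of the Liouville functional are treated in \cite{MMM}. The errors we face are of a different kind: $u-\theta v$ is small only in $L_1$, and $u$ is close to a multiple of $e^w$ only in the sense of Fisher information. We therefore give a direct proof. The idea of bounding the energy of stationary solutions at the exceptional masses by means of the pointwise estimate of Y.~Y.~Li \cite{Li} is that of \cite{LL}.

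Section~\ref{s2} recalls the properties of $\ml$ and shows that low energy forces the entropy of $u$ to be large. Section~\ref{s3} gives upper bounds, and Section~\ref{s4} contains the quantization result. Stationary solutions are studied in Section~\ref{s5}, and the three theorems are proved in Section~\ref{s6}.

\section{The Liapunov functional}\label{s2}

Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $\Omega$, $D$, $\alpha$, $\theta$, and $M$, while $b$ may also depend on the solution. We write $B_r:=B_r(0)$. Let $A:=-D\Delta+\alpha$ with domain $W^2_{2,\mb}(\Omega)$, and set
\[
z:=v-Aw,\qquad E(w):=D\|\nabla w\|_2^2+\alpha\|w\|_2^2,\qquad F_w(s):=L(s)-sw .
\]
Then
\[
\ml=\int_\Omega\Big(F_w(u)+\frac{F_w(\theta v)}\theta\Big)\dx+\frac{1+\theta}2E(w)+\frac12\|z\|_2^2 .
\]
A \emph{state of mass $M$} is a triple $(u,v,w)\in W^1_3(\Omega)^2\times W^2_{2,\mb}(\Omega)$ such that $u,v>0$ and $w\ge0$ in $\bar\Omega$, $z\in W^1_2(\Omega)$, and $\|u+v\|_1=M$. Its dissipation is
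\[
\md:=\int_\Omega u|\nabla(\ln u-w)|^2\dx+\int_\Omega(u-\theta v)\ln\frac{u}{\theta v}\dx+D\|\nabla z\|_2^2+(1+\theta+\alpha)\|z\|_2^2 .
\]
The elements of $\ms_M$ are states with $\md=0$.

Along a solution we have $z=\partial_tw$ and $\partial_tz+Az=u-\theta v$. Integrating \eqref{eu} gives
\begin{equation}\label{massu}
\|u(t)\|_1=\frac{\theta M}{1+\theta}\big(1-e^{-(1+\theta)t}\big)+\|u_0\|_1e^{-(1+\theta)t}.
\end{equation}
By parabolic regularity and the strong maximum principle, the solution is thus a state at each positive time. According to \cite[Lemma~2.1]{LS},
\begin{equation}\label{liap}
\ml'(t)=-\md(t),\qquad t>0 .
\end{equation}
If $w_0\in W^2_{2,\mb}(\Omega)$, then $z\in C([0,\infty);L_2(\Omega))$, so that $\ml$ is continuous at $t=0$.

We record some elementary facts about states. The convex function $F_w$ attains its minimum at $s=e^w$, so that
\begin{equation}\label{young}
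F_w(s)\ge1-e^w,\qquad s\ge0,\ w\in\RR .
\end{equation}
Applying this with $w$ replaced by $w-\ln\big(\|e^w\|_1/|\Omega|\big)$, we find
\begin{equation}\label{lowL}
-\ml\le M\ln\big(\|e^w\|_1/|\Omega|\big)\le M\|w\|_\infty .
\end{equation}
The inequality $(s-s')^2\le(s+s')(s-s')\ln(s/s')$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{ck}
\|u-\theta v\|_1^2\le(1+\theta)M\md .
\end{equation}
Finally, by the $L_1$-theory of the Neumann problem \cite{BS},
\begin{equation}\label{wL3}
\|w\|_3\le C\|w\|_{W^1_{3/2}(\Omega)}\le C\|Aw\|_1\le C(1+\|z\|_3).
\end{equation}

\begin{lemma}\label{Lz}
For each solution there is $t_0\ge1$ such that $\|z(t)\|_3+\|w(t)\|_3\le C$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
The norm of $e^{-\tau A}\colon L_1(\Omega)\to L_3(\Omega)$ is at most $C(1+\tau^{-2/3})e^{-\alpha\tau}$, and $\|u-\theta v\|_1\le(1+\theta)M$. Duhamel's formula gives $\|z(t)\|_3\le e^{-\alpha(t-1)}\|z(1)\|_3+C$ for $t\ge1$. The bound on $w$ follows from \eqref{wL3}.
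\end{proof}

The next result turns information on $\ml$ into information on $u$ alone, at every time.

\begin{proposition}\label{Pent}
Every solution satisfies
\[
\int_\Omega L(u(t))\dx\ge-c\,\ml(t-1)-b,\qquad t\ge t_0+1 .
\]
\end{proposition}

\begin{proof}
Write $\ml=Y+K$, where
\[
Y:=\int_\Omega F_w(u)\dx+\frac\theta2E(w)+\frac12\|z\|_2^2,\qquad K:=\frac1\theta\int_\Omega F_w(\theta v)\dx+\frac12E(w).
\]
By \eqref{ev} and \eqref{ew},
\[
K'=\int_\Omega(u-\theta v)(\ln(\theta v)-w)\dx-\|z\|_2^2 .
\]
Hence, by \eqref{liap} and the convexity of $F_w$,
\begin{align*}
Y'=-\md-K'&\le\int_\Omega(\theta v-u)(\ln u-w)\dx\le\int_\Omega\big(F_w(\theta v)-F_w(u)\big)\dx\\
&=\theta\ml-(1+\theta)Y+\frac12\|z\|_2^2 .
\end{align*}
Since $\ml$ is nonincreasing, Lemma~\ref{Lz} shows first that $Y\le b$ on $[t_0,\infty)$. Integrating over $[t-1,t]$ then gives
\begin{equation}\label{Yb}
Y(t)\le b+\frac{\theta(1-e^{-1-\theta})}{1+\theta}\,\ml(t-1).
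\end{equation}

Next let $\eta:=4\pi\theta D/M$ and $\beta:=\ln(\|e^{\eta w}\|_1/|\Omega|)\ge0$. The Trudinger--Moser inequality \cite[Proposition~2.3]{CY} and Lemma~\ref{Lz} give $\beta\le\eta^2\|\nabla w\|_2^2/(8\pi)+C$. Using \eqref{young} with $\eta w-\beta$ in place of $w$, we obtain
\[
\int_\Omega uw\dx\le\frac1\eta\int_\Omega L(u)\dx+\frac{M\beta}\eta\le\frac1\eta\int_\Omega L(u)\dx+\frac\theta2E(w)+C .
\]
Thus $Y\ge-\eta^{-1}\int_\Omega L(u)\dx-C$, and the claim follows from \eqref{Yb}.
\end{proof}

\section{Upper bounds}\label{s3}

\subsection{Local representation of the signal}

For a finite nonnegative measure $\nu$ on $\RR^2$, we define
\[
P[\nu](x):=\frac1{2\pi}\int_{\RR^2}\ln\frac{1+|y|}{|x-y|}\,\rd\nu(y),
\]
so that $-\Delta P[\nu]=\nu$. We treat the boundary by the usual conformal reflection. A \emph{chart} at $p\in\bar\Omega$ is a map $\Phi\colon\bar B_2\to\bar\Omega$ of the following form.
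\begin{itemize}
\item If $p\in\Omega$, then $\Phi(y)=p+\rho y$ with $\rho>0$ small.
\item If $p\in\partial\Omega$, then $\Phi(y)=\phi(y_1,|y_2|)$. Here $\phi$ is a conformal diffeomorphism, smooth up to the boundary, from $\bar B_2\cap\{y_2\ge0\}$ onto a neighbourhood of $p$ in $\bar\Omega$, with $\phi(0)=p$ and $\phi^{-1}(\partial\Omega)\subset\{y_2=0\}\subset\phi^{-1}(\partial\Omega)\cup(\RR^2\setminus\bar B_2)$.
\end{itemize}
Charts with arbitrarily small images exist by the theorems of Riemann and Kellogg--Warschawski. The function $J:=|\det\nabla\Phi|$ is positive and Lipschitz continuous on $\bar B_2$. Given a state, we put
\begin{equation}\label{fg}
f:=\frac{J\,(u\circ\Phi)}{\theta D},\qquad g:=\frac{J\,(v\circ\Phi)}{D}\qquad\text{in }B_2,
\end{equation}
and extend $g$ by zero to $\RR^2$.

\begin{lemma}\label{Lchart}
We have $w\circ\Phi=P[g]+h$ in $\bar B_1$, with $\|h\|_{C^1(\bar B_1)}\le C(\Phi)(1+\|z\|_3)$.
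\end{lemma}

\begin{proof}
By conformal invariance and the Neumann condition,
\[
-\Delta(w\circ\Phi)=g-\frac JD\,(\alpha w+z)\circ\Phi\qquad\text{in }B_2
\]
in the sense of distributions. Since $\|g\|_{L_1(\RR^2)}\le2M/D$, it follows from \eqref{wL3} that $h$ and $\Delta h$ are bounded in $L_3(B_2)$ by $C(\Phi)(1+\|z\|_3)$. Interior $W^2_3$-estimates give the claim.
\end{proof}

Splitting the integral defining $P[g]$ at $|x-y|=1/(e+\|g\|_{L_\infty(\RR^2)})$ and covering $\bar\Omega$ by finitely many sets $\Phi(B_1)$, we deduce from Lemmas~\ref{Lz} and~\ref{Lchart} that every solution satisfies
\begin{equation}\label{wlog}
\|w(t)\|_\infty\le C\ln(e+\|v(t)\|_\infty),\qquad t\ge t_0 .
\end{equation}

\subsection{Growth is at most exponential}

The following entropy estimate is that of \cite[Lemma~3.3]{LS}, with the constants tracked. An exponential upper bound for the parabolic-elliptic model is given in \cite{LL}.

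\begin{proposition}\label{Pup}
\textup{(a)} Every solution satisfies $\|u(t)\|_\infty+\|v(t)\|_\infty\le be^{Ct}$ for $t\ge0$.

\textup{(b)} A solution with $\sup_{t\ge t_0}\|e^{w(t)}\|_2<\infty$ is bounded.
\end{proposition}

\begin{proof}
It suffices to consider $t\ge t_0$. By Lemma~\ref{Lz},
\begin{equation}\label{wH2}
\|\nabla w\|_6+\|\Delta w\|_2\le C\|v-z\|_2\le C(1+\|v\|_2).
\end{equation}
We first reduce both claims to bounds on $\|v\|_2$. Let $U(t)$ and $N(t)$ be the maxima of $\|u\|_\infty$ and $1+\|v\|_2$ over $[t_0,t]$. The Neumann heat semigroup satisfies
\[
\|e^{\tau\Delta}\psi\|_\infty\le C(1+\tau^{-1/2})\|\psi\|_2,\qquad\|e^{\tau\Delta}\mathrm{div}\,\Psi\|_\infty\le C(1+\tau^{-5/6})\|\Psi\|_3
\]
when $\Psi\cdot\mathbf n=0$; see \cite[Lemma~1.3]{Wi10} and use duality. Also, $\|u\nabla w\|_3\le M^{1/6}\|u\|_\infty^{5/6}\|\nabla w\|_6$. Duhamel's formula for $\partial_t-\Delta+1$ thus gives $U\le\|u(t_0)\|_\infty+CN+CNU^{5/6}$. By Young's inequality and \eqref{ev},
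\begin{equation}\label{infty}
\|u(t)\|_\infty+\|v(t)\|_\infty\le b+CN(t)^6 .
\end{equation}

Now set $H:=\int_\Omega\big(L(u)+L(\theta v)/\theta\big)\dx$ and $X:=H+\|v\|_2^2$. From \eqref{eu} and \eqref{ev},
\[
H'\le-4\|\nabla\sqrt u\|_2^2-\int_\Omega u\Delta w\dx,\qquad\frac{\rd}{\rd t}\|v\|_2^2=2\int_\Omega uv\dx-2\theta\|v\|_2^2 .
\]
Together with \eqref{wH2}, this gives
\begin{equation}\label{Xin}
X'+4\|\nabla\sqrt u\|_2^2+2\theta\|v\|_2^2\le C\|u\|_2(1+\|v\|_2).
\end{equation}
The Gagliardo--Nirenberg inequality applied to $(\sqrt u-\sqrt k)_+$ yields, for $k\ge0$,
\begin{equation}\label{GN}
\|u\|_2^2\le C\big(\|\nabla\sqrt u\|_2^2+1\big)\int_{\{u>k\}}u\dx+8k^2|\Omega| .
\end{equation}

(a) With $k=0$, \eqref{Xin}, \eqref{GN}, and Young's inequality give $X'\le C(1+X)$. The claim follows from Gronwall's lemma and \eqref{infty}.

(b) By \eqref{young}, $2F_w(s)=L(s)+F_{2w}(s)\ge L(s)-e^{2w}$. Hence
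\[
H\le2\ml(t_0)+(1+1/\theta)\|e^w\|_2^2\le b,
\]
and so $\int_{\{u>k\}}u\dx\le b/(\ln k-1)$ for $k>e$. Choosing $k$ large in \eqref{GN}, we infer from \eqref{Xin} that $X'+\theta\|v\|_2^2\le b$, and thus $X'+\theta X\le b$. Therefore $X$ is bounded, and we conclude with \eqref{infty} and \eqref{wlog}.
\end{proof}

\section{States with small dissipation}\label{s4}

In this section and in the proof of Proposition~\ref{Pstat}, constants may depend on the sequence under consideration, but not on its index $n$. Subsequences are not relabelled.

\subsection{Two auxiliary results}

Vague convergence means convergence against continuous functions with compact support. For a finite nonnegative measure $\nu$ on $\RR^2$, let $S(\nu)$ be the finite set of points $x$ with $\nu(\{x\})\ge\pi$. Part~(b) of the first lemma is the Brezis--Merle estimate \cite{BM}.

\begin{lemma}\label{Lpot}
Let $g_n\in L_\infty(\RR^2)$ be nonnegative and compactly supported. Assume that $(g_n)$ is bounded in $L_1(\RR^2)$ and converges vaguely to $\nu$.
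\begin{enumerate}
\item[(a)] $P[g_n]\to P[\nu]$ in $L_{2,\mathrm{loc}}(\RR^2)$.
\item[(b)] If $K\subset\RR^2\setminus S(\nu)$ is compact, then $(e^{|P[g_n]|})$ is bounded in $L_3(K)$, and $e^{\pm P[g_n]}\to e^{\pm P[\nu]}$ in $L_2(K)$.
\item[(c)] If $\nu(\{x_0\})\ge4\pi$, then $e^{P[\nu]}$ is not integrable near $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $r>0$, the map $y\mapsto\ln\big((1+|y|)/|\cdot-y|\big)$ is continuous from $\RR^2$ to $L_2(B_r)$ and tends to zero at infinity. It is therefore a uniform limit of finite sums $\sum_i\varphi_i(y)k_i$ with $\varphi_i\in C_c(\RR^2)$ and $k_i\in L_2(B_r)$, and (a) follows.

(b) Let $x_0\notin S(\nu)$. There is $\rho>0$ such that $g_n$ has mass at most $\pi$ in $B:=B_{2\rho}(x_0)$ for large $n$. Hence there are probability measures $\omega_n$ on $B$ with
\[
3|P[g_n](x)|\le C+\frac32\int_B\ln\frac{3\rho}{|x-y|}\,\rd\omega_n(y),\qquad x\in B_\rho(x_0).
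\]
By Jensen's inequality, $e^{3|P[g_n](x)|}\le C\int_B|x-y|^{-3/2}\,\rd\omega_n(y)$, which is bounded in $L_1(B_\rho(x_0))$. The convergence follows from (a) and Vitali's theorem.

(c) Since $|x-y|\le(1+|x|)(1+|y|)$, we have $P[\nu](x)\ge-2\ln|x-x_0|-C$ near $x_0$.
\end{proof}

For $f,W\in W^1_3(O)$ with $f>0$ in $\bar O$, we introduce the Fisher information
\[
I(f,W;O):=\int_Of\,|\nabla(\ln f-W)|^2\dx .
\]

\begin{lemma}\label{Lpoinc}
Let $O\subset\RR^2$ be a bounded connected Lipschitz domain. For $f$ and $W$ as above, there is $a>0$ such that
\begin{equation}\label{poinc}
\|\sqrt f-ae^{W/2}\|_{L_2(O)}^2\le C(O)\,\|e^W\|_{L_2(O)}\|e^{-W}\|_{L_2(O)}\,I(f,W;O).
\end{equation}
In particular, assume that $(f_n)$ is bounded in $L_1(O)$, that $e^{\pm W_n}\to e^{\pm W}$ in $L_2(O)$, and that $I(f_n,W_n;O)\to0$. Then a subsequence of $(f_n)$ converges in $L_1(O)$ to a nonnegative multiple of $e^W$.
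\end{lemma}

\begin{proof}
Let $q:=\sqrt f\,e^{-W/2}$, and let $a$ be its mean value on $O$. Since $2\nabla q=e^{-W/2}\sqrt f\,\nabla(\ln f-W)$, the Sobolev--Poincar\'e and H\"older inequalities give
\[
\|q-a\|_{L_4(O)}\le C(O)\|\nabla q\|_{L_{4/3}(O)}\le C(O)\|e^{-W/2}\|_{L_4(O)}\,I(f,W;O)^{1/2}.
\]
As $\sqrt f-ae^{W/2}=e^{W/2}(q-a)$, another use of H\"older's inequality proves \eqref{poinc}. In the situation of the last statement, \eqref{poinc} shows that the corresponding numbers $a_n$ are bounded. Along a subsequence, $a_n\to a$ and $\sqrt{f_n}\to ae^{W/2}$ in $L_2(O)$.
\end{proof}

\subsection{Quantization}

The next proposition only requires the Fisher information to be bounded. This suffices because it becomes small under rescaling.

\begin{proposition}\label{Pq}
Let $(g_n)$ be as in Lemma~\ref{Lpot}, with vague limit $\sigma$, and let $f_n\in W^1_3(B_1)$ be positive in $\bar B_1$. Assume that
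\[
\lim_{n\to\infty}\|f_n-g_n\|_{L_1(B_1)}=0,\qquad\sup_nI(f_n,P[g_n];B_1)<\infty .
\]
Then $m:=\sigma(\{0\})$ belongs to $8\pi\NN\cup\{0\}$. If all $f_n$ and $g_n$ are radially symmetric, then $m\in\{0,8\pi\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: rescaled limits.} Given points $x_n\to0$ and positive numbers $s_n\to0$, put
\[
\tilde f_n(y):=s_n^2f_n(x_n+s_ny),\qquad\tilde g_n(y):=s_n^2g_n(x_n+s_ny).
\]
Along a subsequence, $(\tilde f_n)$ and $(\tilde g_n)$ converge vaguely to the same measure $\nu$, and $\nu(\RR^2)\le m$. We call $\nu$ a \emph{limit at $(x_n,s_n)$}. The function $P[\tilde g_n]$ differs from $P[g_n](x_n+s_n\cdot)$ by a constant. Hence, for each $r>0$ and all large $n$,
\begin{equation}\label{Ismall}
I(\tilde f_n,P[\tilde g_n];B_r)\le Cs_n^2 .
\end{equation}
By Lemmas~\ref{Lpot} and~\ref{Lpoinc}, $\nu$ is a multiple of $e^{P[\nu]}\dx$ on each disc whose closure avoids $S(\nu)$. Since $\RR^2\setminus S(\nu)$ is connected, there is a single $a\ge0$ with
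\[
\nu=ae^{P[\nu]}\dx\qquad\text{on }\RR^2\setminus S(\nu).
\]
This has two consequences.
\begin{enumerate}
\item[(i)] If $S(\nu)=\emptyset$ and $\nu\ne0$, then $\nu(\RR^2)=8\pi$. Indeed, $\xi:=P[\nu]+\ln a$ solves $-\Delta\xi=e^\xi$ in $\RR^2$, with $e^\xi\in L_1(\RR^2)\cap L_{2,\mathrm{loc}}(\RR^2)$. It is therefore smooth, and every such solution has $\int_{\RR^2}e^\xi\dx=8\pi$ by the theorem of Chen and Li \cite{CL}.
\item[(ii)] If $\nu$ has an atom of mass at least $4\pi$, then $a=0$ by Lemma~\ref{Lpot}(c), so that $\nu$ is carried by $S(\nu)$.
\end{enumerate}

\emph{Step 2: the outermost scale.} We prove by induction on the integer $j\ge2$ that the proposition holds whenever $m\le j$. Assume $m>0$ and set $\ell:=\max\{m-1,m/2\}$. Fix $\rho\in(0,1/2)$ with $\sigma(\bar B_\rho\setminus\{0\})<\ell$. The function
\[
Q_n(r):=\max_{|x|\le\rho}\int_{B_r(x)}g_n\,\rd y
\]
is continuous with $Q_n(0)=0$, and $\liminf_nQ_n(r)\ge m>\ell$ for each $r>0$. So there are $r_n\to0$ with $Q_n(r_n)=\ell$. Let $x_n$ be a point where the maximum is attained. Every cluster point of $(x_n)$ is an atom of $\sigma$ of mass at least $\ell$, whence $x_n\to0$. A limit $\nu$ at $(x_n,r_n)$ then satisfies
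\begin{equation}\label{nu}
\ell\le\nu(\RR^2)\le m,\qquad\nu(\{y\})\le\ell\quad\text{for all }y\in\RR^2 .
\end{equation}
In the radial case we take instead $x_n=0$ and $r_n$ with $\int_{B_{r_n}}g_n\dx=\ell$. Then $\nu$ is radially symmetric, its only possible atom is the origin, and \eqref{nu} still holds.

If $m\le2$, then $S(\nu)=\emptyset$ and (i) contradicts \eqref{nu}. This settles the case $j=2$. Now let $2<m\le j+1$, so that $\ell=m-1\le j$. By \eqref{Ismall} and \eqref{nu}, the induction hypothesis applies to the rescaled sequence, translated to any atom of $\nu$. All atoms of $\nu$ thus have mass in $8\pi\NN$. Using (i) if there is no atom and (ii) otherwise, we obtain
\begin{equation}\label{k}
\nu(\RR^2)=8\pi k\ \text{ for some }k\in\NN,\qquad8\pi k\le m\le8\pi k+1,
\end{equation}
with $k=1$ in the radial case. It remains to prove that $m\le8\pi k$.

\emph{Step 3: decay at intermediate scales.} Set
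\[
\gamma_n(s):=\Big(\int_{\{s<|x-x_n|<2s\}}f_n\dx\Big)^{1/2}.
\]
We claim that, for all sufficiently large $T$,
\begin{equation}\label{neck}
\gamma_n(2s)\le\frac34\gamma_n(s)+\sqrt s\qquad\text{whenever }n\ge T\text{ and }Tr_n\le s\le1/T .
\end{equation}
Otherwise, along a subsequence, the inequality fails at some $s=s_n$ with $s_n\to0$ and $s_n/r_n\to\infty$. Let $\nu'$ be a limit at $(x_n,s_n)$. Since $s_n/r_n\to\infty$, we have $m':=\nu'(\{0\})\ge\nu(\RR^2)=8\pi k$. On the other hand, $\nu'(\RR^2)\le8\pi k+1$ by \eqref{k}. Hence $S(\nu')=\{0\}$, and (ii) gives $\nu'=m'\delta_0$.

Let $W_n:=P[\tilde g_n]$, the rescaling being at $(x_n,s_n)$. By Lemma~\ref{Lpot}(b), $e^{\pm W_n}\to|y|^{\mp m'/2\pi}$ in $L_2(O)$, where $O:=\{1<|y|<4\}$. With $O_1:=\{1<|y|<2\}$ and $O_2:=\{2<|y|<4\}$, it follows that
\[
\frac{\|e^{W_n/2}\|_{L_2(O_2)}}{\|e^{W_n/2}\|_{L_2(O_1)}}\longrightarrow2^{1-m'/4\pi}\le\frac12 .
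\]
By \eqref{poinc} and \eqref{Ismall}, there are $a_n>0$ with $\|\tilde f_n^{1/2}-a_ne^{W_n/2}\|_{L_2(O)}\le Cs_n$. Therefore, for large $n$,
\[
\gamma_n(2s_n)\le a_n\|e^{W_n/2}\|_{L_2(O_2)}+Cs_n\le\frac34a_n\|e^{W_n/2}\|_{L_2(O_1)}+Cs_n\le\frac34\gamma_n(s_n)+2Cs_n .
\]
As $2Cs_n<\sqrt{s_n}$ for large $n$, this is a contradiction, and \eqref{neck} is proved.

\emph{Step 4: conclusion.} Fix $T$ large and sum \eqref{neck} over the dyadic radii $2^iTr_n\le1/T$, $i\ge0$. For large $n$, this gives
\[
\Big(\int_{\{Tr_n<|x-x_n|<1/T\}}f_n\dx\Big)^{1/2}\le\sum_i\gamma_n(2^iTr_n)\le4\gamma_n(Tr_n)+\frac{16}{\sqrt T}.
\]
Letting $n\to\infty$, we obtain
\[
m\le\liminf_{n\to\infty}\int_{B_{1/T}(x_n)}f_n\dx\le8\pi k+\Big(4\nu(\{|y|\ge T\})^{1/2}+\frac{16}{\sqrt T}\Big)^2 .
\]
Letting $T\to\infty$ yields $m\le8\pi k$.
\end{proof}

\subsection{Compactness or concentration}

We now return to $\Omega$. Weak convergence of measures on $\bar\Omega$ is denoted by $\rightharpoonup$.

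\begin{lemma}\label{Lexp}
Let $(u_n,v_n,w_n)$ be states of mass $M$ such that $(z_n)$ is bounded in $L_3(\Omega)$ and $v_n\rightharpoonup\sigma$. If a compact set $K\subset\bar\Omega$ contains no atom of $\sigma$, then $(e^{w_n})$ is bounded in $L_3(K)$.
\end{lemma}

\begin{proof}
For $p\in K$, choose a chart at $p$ with $2\sigma(\Phi(\bar B_2))<\pi D$. Every vague cluster point of the functions $g_n$ defined by \eqref{fg} then has total mass less than $\pi$. By Lemmas~\ref{Lchart} and~\ref{Lpot}(b), $(e^{w_n})$ is bounded in $L_3(\Phi(B_1))$. Finitely many such sets cover $K$.
\end{proof}

\begin{proposition}\label{Palt}
Let $(u_n,v_n,w_n)$ be states of mass $M$ whose dissipations $\md_n$ tend to zero. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] There is $(u_*,v_*,w_*)\in\ms_M$ such that $u_n\to u_*$ and $v_n\to v_*$ in $L_1(\Omega)$, and
\[
\ml(u_*,v_*,w_*)\le\liminf_{n\to\infty}\ml(u_n,v_n,w_n).
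\]
\item[(b)] There are a finite nonempty set $S\subset\bar\Omega$ and integers $k_p\in\NN$ such that
\[
v_n\rightharpoonup4\pi D\sum_{p\in S}k_p\delta_p,\qquad u_n\rightharpoonup4\pi\theta D\sum_{p\in S}k_p\delta_p .
\]
\end{enumerate}
Case \textup{(b)} requires $M\in M_c\NN$. If $\Omega=B_R$ and the states are radially symmetric, it requires $M=2M_c$.
\end{proposition}

\begin{proof}
We have $z_n\to0$ in $W^1_2(\Omega)$, hence in $L_3(\Omega)$, and $u_n-\theta v_n\to0$ in $L_1(\Omega)$ by \eqref{ck}. In view of \eqref{wL3}, we may assume that $w_n\to w_*$ weakly in $W^1_{3/2}(\Omega)$, strongly in $L_3(\Omega)$, and almost everywhere. We may also assume that $v_n\rightharpoonup\sigma$, so that $u_n\rightharpoonup\theta\sigma$.

Let $p\in\bar\Omega$, take a chart at $p$, and define $f_n$, $g_n$, and $h_n$ by \eqref{fg} and Lemma~\ref{Lchart}. Then $f_n-g_n\to0$ in $L_1(B_1)$ and
\[
\nabla(\ln f_n-P[g_n])=\nabla\big((\ln u_n-w_n)\circ\Phi\big)+\nabla\ln J+\nabla h_n .
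\]
Hence $I(f_n,P[g_n];B_1)\le C(\md_n+1)$. If $\nu$ is a vague cluster point of $(g_n)$, then $\nu(\{0\})$ equals $\sigma(\{p\})/D$ when $p\in\Omega$, and $2\sigma(\{p\})/D$ when $p\in\partial\Omega$. By Proposition~\ref{Pq}, every atom of $\sigma$ has mass in $4\pi D\NN$, and so the set $S$ of atoms is finite. Moreover, Lemmas~\ref{Lchart} and~\ref{Lpot}(a) give $w_*\circ\Phi\ge P[\nu]-C$ in $B_1$. By Lemma~\ref{Lpot}(c),
\begin{equation}\label{nonint}
e^{w_*}\text{ is not integrable near any point of }S .
\end{equation}

For small $\rho>0$, the set $O_\rho:=\Omega\setminus\bigcup_{p\in S}\bar B_\rho(p)$ is a connected Lipschitz domain. Lemma~\ref{Lexp} and the nonnegativity of $w_n$ show that $e^{\pm w_n}\to e^{\pm w_*}$ in $L_2(O_\rho)$. Since $I(u_n,w_n;O_\rho)\le\md_n$, Lemma~\ref{Lpoinc} shows that a subsequence of $(u_n)$ converges in $L_1(O_\rho)$ to a multiple of $e^{w_*}$. The factor is determined by $\sigma$ and does not depend on $\rho$. Thus $\sigma=\lambda e^{w_*}\dx$ on $\bar\Omega\setminus S$ for some $\lambda\ge0$.

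If $S\ne\emptyset$, then $\lambda=0$ by \eqref{nonint}. This is case~(b), and $M=M_c\sum_pk_p$. In the radial case, $S=\{0\}$ and Proposition~\ref{Pq} gives $\sigma=8\pi D\delta_0$, that is, $M=2M_c$.

If $S=\emptyset$, then $v_n\to v_*:=\lambda e^{w_*}$ and $u_n\to u_*:=\theta v_*$ in $L_1(\Omega)$ and, along a subsequence, almost everywhere. Passing to the limit in $Aw_n=v_n-z_n$, we see that $w_*$ is a weak solution of $Aw_*=v_*\in L_3(\Omega)$. Hence $(u_*,v_*,w_*)\in\ms_M$. By \eqref{young}, Fatou's lemma applies to $F_{w_n}(u_n)+e^{w_n}$ and to $F_{w_n}(\theta v_n)+e^{w_n}$. Since $e^{w_n}\to e^{w_*}$ in $L_1(\Omega)$ and $E$ is lower semicontinuous on $L_2(\Omega)$, the inequality in~(a) follows.
\end{proof}

\section{Stationary solutions}\label{s5}

We use the following theorem of Y.~Y.~Li \cite[Theorem~0.3]{Li}. Let $V_n$ be uniformly Lipschitz continuous on $\bar B_1$ and bounded above and below by positive constants. Let $\xi_n$ solve $-\Delta\xi_n=V_ne^{\xi_n}$ in $B_1$. Assume that $V_ne^{\xi_n}$ converges in the sense of measures on $\bar B_1$ to a positive multiple of $\delta_0$, and that the oscillation of $\xi_n$ on $\partial B_1$ is bounded. Then, with $y_n$ a maximum point of $\xi_n$ and $\beta_n:=e^{\xi_n(y_n)}$,
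\begin{equation}\label{YYLi}
\Big|\xi_n(y)-\ln\frac{\beta_n}{\big(1+V_n(y_n)\beta_n|y-y_n|^2/8\big)^2}\Big|\le C,\qquad y\in\bar B_1 .
\end{equation}
The next proof carries the idea of \cite{LL} over to \eqref{stat}.

\begin{proposition}\label{Pstat}
For every $M>0$, we have $\mu_M>-\infty$.
\end{proposition}

\begin{proof}
For a stationary solution, \eqref{stat} gives $z=0$, $E(w)=\int_\Omega vw\dx$, and $w=\ln(v/\lambda)$. Hence
\begin{equation}\label{Lstat}
\ml=\frac{1+\theta}2\int_\Omega v\ln(\lambda v)\dx+M\ln\theta-M+\Big(1+\frac1\theta\Big)|\Omega| .
\end{equation}
Suppose that $\ml\to-\infty$ along a sequence in $\ms_M$, with $v_n=\lambda_ne^{w_n}$. Case~(a) of Proposition~\ref{Palt} is then impossible, so that case~(b) holds. Since $v_n\ge\lambda_n$, this forces $\lambda_n\to0$.

Choose charts with pairwise disjoint images at the points of $S$, and consider one of them. With the notation of Lemma~\ref{Lchart}, put
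\[
\xi_n:=P[g_n]+\ln\lambda_n=\ln(v_n\circ\Phi)-h_n,\qquad V_n:=Je^{h_n}/D .
\]
Then $-\Delta\xi_n=g_n=V_ne^{\xi_n}$ in $B_1$. The functions $V_n$ are uniformly Lipschitz continuous and bounded above and below, and $g_n$ converges to a positive multiple of $\delta_0$. By Lemma~\ref{Lexp}, $(g_n)$ is bounded in $L_3$ away from the origin. Consequently,
\begin{equation}\label{away}
\xi_n-\ln\lambda_n\text{ is bounded on compact subsets of }\bar B_1\setminus\{0\}.
\end{equation}
Thus \eqref{YYLi} applies, with $\beta_n\to\infty$ and $y_n\to0$. Comparing \eqref{YYLi} with \eqref{away} on $\partial B_1$ gives $|\ln(\lambda_n\beta_n)|\le C$. Therefore, in $B_1$,
\[
v_n\circ\Phi\le\frac{C\beta_n}{(1+\beta_n|y-y_n|^2)^2},\qquad|\ln(\lambda_nv_n\circ\Phi)|\le C+2\ln(1+\beta_n|y-y_n|^2),
\]
and a change of variables yields
\[
\int_{\Phi(B_1)}v_n|\ln(\lambda_nv_n)|\dx\le C\int_{\RR^2}\frac{1+\ln(1+|y|^2)}{(1+|y|^2)^2}\,\rd y\le C .
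\]
Let $K$ be the complement in $\bar\Omega$ of the union of the sets $\Phi(B_1)$. Since $w_n\ge0$, Lemma~\ref{Lexp} gives
\[
\int_Kv_n\ln(\lambda_nv_n)\dx\ge2\lambda_n\ln\lambda_n\int_Ke^{w_n}\dx\longrightarrow0 .
\]
By \eqref{Lstat}, $\ml$ is bounded below along the subsequence, a contradiction.
\end{proof}

\section{Unbounded solutions for large mass}\label{s6}

We first give a variant of \cite[Proposition~5.2]{LS} in which $w_0$ satisfies the boundary condition. This ensures that $\ml$ is continuous at $t=0$.

\begin{lemma}\label{Ldata}
If $M>M_c$, there are nonnegative data of mass $M$ in $W^1_3(\Omega)^2\times W^2_{2,\mb}(\Omega)$ on which $\ml$ is arbitrarily negative. If $\Omega=B_R$ and $M>2M_c$, they can be chosen radially symmetric.
\end{lemma}

\begin{proof}
Take $p\in\partial\Omega$ and $\omega:=\pi$ in the first case, and $p:=0$ and $\omega:=2\pi$ in the second. Then $m:=M/(1+\theta)>4\omega D$. For small $\delta>0$, choose a smooth function $v_0$ of $|x-p|$, supported in $B_\delta(p)$, with $0\le v_0\le C\delta^{-2}$ and $\|v_0\|_1=m$. Put $u_0:=\theta v_0$ and $w_0:=A^{-1}v_0\ge0$. For every $\psi\in W^1_2(\Omega)$,
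\begin{align*}
\ml(u_0,v_0,w_0)&\le(1+\theta)\int_\Omega\Big(v_0\ln v_0-\frac12v_0w_0\Big)\dx+C\\
&\le(1+\theta)\Big(2m|\ln\delta|-\int_\Omega v_0\psi\dx+\frac12E(\psi)\Big)+C,
\end{align*}
where we used $E(\psi-w_0)\ge0$. Choose $\psi:=-\frac m{\omega D}\ln\max\{|x-p|,\delta\}$. The length of $\Omega\cap\partial B_r(p)$ is $\omega r+O(r^2)$, so that both $\int_\Omega v_0\psi\dx$ and $E(\psi)$ equal $\frac{m^2}{\omega D}|\ln\delta|+O(1)$. Hence
\[
\ml(u_0,v_0,w_0)\le M\Big(2-\frac m{2\omega D}\Big)|\ln\delta|+C,
\]
which tends to $-\infty$ as $\delta\to0$.
\end{proof}

\begin{lemma}\label{Lslow}
Consider a solution along which $\ml$ is bounded below, and let $t_n\to\infty$. There are $s_n\in[t_n,t_n+1]$ such that
\[
\md(s_n)\to0,\qquad\|v(t_n)-v(s_n)\|_1\to0,\qquad u(t_n)-u(s_n)\rightharpoonup0 .
\]
\end{lemma}

\begin{proof}
By \eqref{liap}, $\varepsilon_n:=\int_{t_n}^{t_n+1}\md\,\rd t\to0$. Choose $s_n$ with $\md(s_n)\le\varepsilon_n$. By \eqref{ev} and \eqref{ck}, $\|v(t_n)-v(s_n)\|_1\le C\sqrt{\varepsilon_n}$. For $\varphi\in C^1(\bar\Omega)$,
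\[
\Big|\frac{\rd}{\rd t}\int_\Omega(u+v)\varphi\dx\Big|=\Big|\int_\Omega u\nabla(\ln u-w)\cdot\nabla\varphi\dx\Big|\le\|\nabla\varphi\|_\infty\sqrt{M\md},
\]
and the last claim follows after integration over $[t_n,s_n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The finiteness of $\mu_M$ is Proposition~\ref{Pstat}, and the existence statements follow from it and Lemma~\ref{Ldata}. Let $\ml(t_1)<\mu_M$. Since
\begin{equation}\label{ulog}
\int_\Omega L(u)\dx-|\Omega|\le\int_\Omega u\ln u\dx\le M\ln(1+\|u\|_\infty),
\end{equation}
it suffices to prove that $\int_\Omega L(u(t))\dx\to\infty$. If $\ml(t)\to-\infty$, this follows from Proposition~\ref{Pent}.

Assume instead that $\ml$ is bounded below, and suppose that $\int_\Omega L(u(t_n))\dx$ is bounded along some sequence $t_n\to\infty$. Then $(u(t_n))$ is uniformly integrable. With $s_n$ as in Lemma~\ref{Lslow}, no weak cluster point of $(u(s_n))$ has an atom. So case~(a) of Proposition~\ref{Palt} holds for the states at the times $s_n$. This gives $\mu_M\le\liminf_n\ml(s_n)\le\ml(t_1)$, a contradiction.
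\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In the radial case we only consider radially symmetric states. The assumption on $M$ then excludes case~(b) of Proposition~\ref{Palt}.

Suppose first that $\ml$ is bounded below along the solution, and let $t_n\to\infty$. By Lemma~\ref{Lslow} and Proposition~\ref{Palt}, a subsequence of $(v(t_n))$ converges in $L_1(\Omega)$. By Lemmas~\ref{Lz} and~\ref{Lexp}, $(e^{w(t_n)})$ is bounded in $L_3(\Omega)$ along this subsequence. As $(t_n)$ is arbitrary, $\sup_{t\ge t_0}\|e^{w(t)}\|_2<\infty$, and the solution is bounded by Proposition~\ref{Pup}(b). Theorem~\ref{T1} then shows that $\ml(t)\ge\mu_M$ for all $t>0$. This is alternative~(a).

Suppose next that $\ml(t)\to-\infty$. There is $\varepsilon_0>0$, independent of the solution, such that
\begin{equation}\label{gap}
\md\ge\varepsilon_0\quad\text{for every state of mass $M$ with }\ml\le\mu_M-1 .
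\end{equation}
Indeed, Proposition~\ref{Palt} would otherwise provide an element of $\ms_M$ with $\ml\le\mu_M-1$. By \eqref{liap} and \eqref{gap}, $\ml(t)\le b-\varepsilon_0t$ for $t\ge t_0$. Combining this with \eqref{lowL}, \eqref{wlog}, and Proposition~\ref{Pup}(a), we obtain
\[
\varepsilon_0t-b\le-\ml(t)\le M\|w(t)\|_\infty\le C\ln(e+\|v(t)\|_\infty)\le Ct+b .
\]
Likewise, Proposition~\ref{Pent}, \eqref{ulog}, and Proposition~\ref{Pup}(a) give, for $t\ge t_0+1$,
\[
c\varepsilon_0t-b\le\int_\Omega u(t)\ln u(t)\dx\le M\ln(1+\|u(t)\|_\infty)\le Ct+b .
\]
Only the additive constants depend on the solution, and alternative~(b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Alternative~(b) of Theorem~\ref{T2} holds, and we only consider large times. Set $r=|x|$ and $V(t,r):=\int_{B_r}v(t)\dx$. Integrating \eqref{ew} over $B_r$ and using Lemma~\ref{Lz}, we obtain
\begin{equation}\label{wr}
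\Big|r\partial_rw+\frac V{2\pi D}\Big|\le C_1r^{4/3},\qquad0<r\le R .
\end{equation}
In particular, $|\partial_rw|\le C/r$. Since $\|w\|_1\le C$, this implies $w(t,R)\le C$.

\emph{Step 1: mass in a shrinking disc.} Fix $\varepsilon\in(0,1)$ with
\begin{equation}\label{eps}
\varepsilon\Big(\frac M{2\pi D}+\frac{\kappa_2}2\Big)<\frac{\kappa_1}M,
\end{equation}
and set $\rho(t):=e^{-\varepsilon t}$. We claim that, for all large $t$,
\begin{equation}\label{core}
V(t,\rho(t))>2\pi D(2+\varepsilon).
\end{equation}
Suppose that this fails at time $t$, and put $\tau:=e^{-\kappa_2t/2}$, so that $\|v(t)\|_\infty\le\tau^{-2}$. Then $V(t,s)\le\pi s^2/\tau^2$ for $s\le\tau$, $V(t,s)\le2\pi D(2+\varepsilon)$ for $s\le\rho(t)$, and $V(t,s)\le M$ for all $s$. Integrating \eqref{wr} from $r$ to $R$ gives
\[
w(t,r)\le C+\frac{M\varepsilon t}{2\pi D}+(2+\varepsilon)\ln\frac1{\max\{r,\tau\}} .
\]
Hence $\|e^{w(t)}\|_1\le C\tau^{-\varepsilon}e^{M\varepsilon t/(2\pi D)}$. On the other hand, $\|e^{w(t)}\|_1\ge|\Omega|e^{\kappa_1t/M}$ by \eqref{lowL} and Theorem~\ref{T2}. In view of \eqref{eps}, these bounds are incompatible for large $t$.

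\emph{Step 2: the remaining mass flows inwards.} Let $k:=\varepsilon/2$, and choose $r_0\in(0,R)$ with $C_1r_0^{4/3}\le k$. By \eqref{wr} and \eqref{core}, the function $G:=2+k+r\partial_rw$ satisfies
\[
G\le0\ \text{ on }[\rho(t),r_0],\qquad G\le C_2:=3+C_1R^{4/3}\ \text{ on }(0,R].
\]
With $\Lambda:=2C_2/r_0$, define
\[
\varphi(x):=\int_0^{|x|}s^{1+k}\big(e^{-\Lambda s}-e^{-\Lambda R}\big)\,\rd s .
\]
Then $\varphi\in C^2(\bar\Omega)$, $\nabla\varphi\cdot\mathbf n=0$ on $\partial\Omega$, and $cr^{2+k}\le\varphi\le r^{2+k}$. Moreover,
\[
\Delta\varphi+\nabla w\cdot\nabla\varphi=r^k\big[G\,(e^{-\Lambda r}-e^{-\Lambda R})-\Lambda re^{-\Lambda r}\big]\le r^ke^{-\Lambda r}(G_+-\Lambda r).
\]
Since $G_+\le\Lambda r/2$ for $r\ge\rho(t)$, there is $c_1>0$ such that
\[
\Delta\varphi+\nabla w\cdot\nabla\varphi\le-2c_1\varphi+C_2\rho(t)^k\qquad\text{in }\Omega .
\]
It follows from \eqref{eu} and \eqref{ev} that $Z:=\int_\Omega\big(u+(1+c_1)v\big)\varphi\dx$ satisfies
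\begin{align*}
Z'&=\int_\Omega u(\Delta\varphi+\nabla w\cdot\nabla\varphi)\dx+c_1\int_\Omega(u-\theta v)\varphi\dx\\
&\le-c_1\int_\Omega(u+\theta v)\varphi\dx+C_2Me^{-k\varepsilon t}\le-cZ+Ce^{-k\varepsilon t}.
\end{align*}
Thus $Z(t)\le be^{-ct}$, and H\"older's inequality gives the bound on $\int_\Omega|x|(u+v)\dx$. Together with \eqref{massu} and the conservation of mass, it implies the convergence to Dirac masses.
\end{proof}

\end{document}
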